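\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lthm}{Theorem}
\renewcommand{\thelthm}{\Alph{lthm}}
\newcommand{\F}{\mathbb F}
\newcommand{\B}{\mathcal B}
\newcommand{\M}{\mathcal M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathscr E}
\newcommand{\cZ}{\mathscr Z}
\newcommand{\cF}{\mathscr F}
\newcommand{\p}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fl}{\mathfrak l}
\newcommand{\bg}{\boldsymbol g}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
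\newcommand{\rk}{\operatorname{rank}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sep}{\mathrm{sep}}
\setlist[enumerate,1]{label=\textup{(\roman*)},leftmargin=2.5em}

\title[Adelic images in every box]{A sharp uniform estimate for Drinfeld modules with non-maximal adelic image}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Choose a Drinfeld module $\phi_T=T+g_1\tau+\cdots+g_r\tau^r$ uniformly among those with $g_i\in A=\F_q[T]$, $\deg g_i\le n$ and $g_r\ne0$. We prove that its adelic Galois image fails to contain $\SL_r(\widehat A)$ with probability
\[
\frac{q-1}{q^n-1}+O\bigl(q^{-n}\exp(-r^{1/6})\bigr).
\]
This holds for all prime powers $q$, all $r\ge3$ and all $n\ge1$, with an absolute implied constant. Ray showed that the probability tends to zero when $q$ is odd, $q$ and $r$ are fixed, and $n\to\infty$. Our estimate gives the exact order of magnitude throughout the range, and an asymptotic formula whenever $q^r\to\infty$. In particular, it determines the limiting probability of adelic surjectivity when the degrees stay bounded and the rank grows.
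\end{abstract}
\maketitle

\section{Introduction}
\subsection{Background and motivation}
Let $q$ be a power of a prime $p$, and put $A=\F_q[T]$ and $F=\F_q(T)$. A tuple $\bg=(g_1,\dots,g_r)\in A^r$ with $g_r\ne0$ defines a Drinfeld module
\[
\phi_T=T+g_1\tau+\cdots+g_r\tau^r .
\]
Write $G_{\bg}\subseteq\GL_r(\widehat A)$ for the image of the absolute Galois group $G_F$ acting on its torsion. By Pink and R\"utsche \cite{PR}, this group is open unless $\phi$ has extra endomorphisms.

One expects much more for a typical tuple, by analogy with the theorems of Duke \cite{Duke} and Jones \cite{Jones} on elliptic curves. Zywina \cite{Zywina} confirmed this in rank two. Ray \cite{Ray} then proved that, for odd $q$ and $r\ge3$, the tuples with $G_{\bg}\supseteq\SL_r(\widehat A)$ have density one. In both theorems $q$ and $r$ are fixed and the degrees of the coefficients tend to infinity. Neither gives a rate of convergence, or information about coefficients of bounded degree. For reducibility results about individual modules of arbitrary rank, see Chen \cite{Chen1,Chen2}.

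Probabilistic Galois theory suggests two further questions. The first is to find the true size of the exceptional set, as Bhargava \cite{Bhargava} did for integer polynomials. The second is to keep the coefficients in a fixed box and let the rank grow. The closest work on the second question is that of Bary-Soroker, Entin and McKemmie \cite{BEM}. For a random monic additive polynomial of large degree with bounded coefficients, they show that a factor with constant coefficients is almost surely the only obstruction to a large Galois group. Their setting is the analogue of the single level $\phi[T]$. We answer both questions for the whole adelic representation, with one estimate.

\subsection{The main results}
Let $\B_n$ be the set of tuples with $\deg g_i\le n$ for all $i$ and $g_r\ne0$. Let $\cE\subseteq\B_n$ consist of those with $G_{\bg}\not\supseteq\SL_r(\widehat A)$. For $n\geq1$, collect powers of $T$ to write
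\[
\phi_T=\sum_{j=0}^nT^jP_j(\tau),\qquad P_j\in\F_q[\tau].
\]
Let $\cZ\subseteq\B_n$ be the set where $P_1,\dots,P_n$ have a nonconstant common factor.

\begin{lthm}\label{thmA}
For every prime power $q$ and all $r\ge3$ and $n\ge1$, we have $\cZ\subseteq\cE$,
\[
|\cZ|=\frac{q-1}{q^n-1}\bigl(|\B_n|-|\B_0|\bigr),
\qquad
|\cE\setminus\cZ|\ll q^{-n}\exp(-r^{1/6})\,|\B_n|,
\]
with an absolute implied constant. Hence
\[
\frac{|\cE|}{|\B_n|}=\frac{q-1}{q^n-1}\Bigl(1+O\bigl(q^{-1}\exp(-r^{1/6})\bigr)\Bigr).
\]
For $\bg\in\B_n\setminus\cE$, the commutator subgroup of $G_{\bg}$ is $\SL_r(\widehat A)$, and
\begin{equation}\label{eq:index}
[\GL_r(\widehat A):G_{\bg}]=\gcd\bigl(d-1,(q-1)/e\bigr).
\end{equation}
Here $d=\deg g_r$, and $e$ is the order in $\F_q^\times$ of $(-1)^{d+r-1}$ times the leading coefficient of $g_r$.
\end{lthm}

Thus $|\cE|/|\B_n|$ always lies between two absolute positive multiples of $q^{1-n}$. The formula is an asymptotic as $q^r\to\infty$, however $n$ varies. For fixed $q$ and $r$ it gives the order of magnitude only. It contains \cite[Theorem~A]{Ray}, for even as well as odd $q$; see Section~\ref{sec:main}.

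Put
\[
\omega_{q,n}=\frac{q-1}{q^{n+1}-1}\sum_{d=0}^nq^d
\prod_{\substack{\ell\mid\gcd(d-1,q-1)\\ \ell\text{ prime}}}\Bigl(1-\frac1\ell\Bigr).
\]

\begin{lthm}\label{thmB}
Uniformly in $q$, $r\ge3$ and $n\ge1$, the proportion of $\B_n$ with $G_{\bg}=\GL_r(\widehat A)$ is $\omega_{q,n}+O(q^{1-n})$. If $q$ and $n$ are fixed and $r\to\infty$, the proportions with $G_{\bg}\supseteq\SL_r(\widehat A)$ and with $G_{\bg}=\GL_r(\widehat A)$ tend respectively to
\[
\frac{q^n-q}{q^n-1}\qquad\text{and}\qquad\omega_{q,n}\,\frac{q^n-q}{q^n-1}.
\]
\end{lthm}

For example, take $q=2$ and coefficients of degree at most two. As the rank grows, the adelic representation is surjective with probability tending to $2/3$.

\subsection{Method of proof}
Torsion points have height at most $2nq^{-r}$. We encode $\phi[\lambda]$ by a Mahler operator whose dependence on $\lambda$ is a single scalar. Invariant subspaces then give factors of small height, which can be counted for all $\lambda$ together (Section~\ref{sec:mahler}). This extends the height argument of \cite{BEM} from one level to all levels.

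When $n$ is at most a fixed power of $r$, algebraic relations of moderate complexity among torsion points are forced to have constant coefficients. This excludes tensor decompositions, invariant forms, subfield structures and entanglement. Inertia supplies an element with a large fixed space, and known theorems on linear groups finish the argument (Section~\ref{sec:small}).

For larger $n$ we use the transvections of \cite{Ray,Zywina} when they exist. The tuples without them are too numerous to discard. For these, small levels are handled by the determinant method of Bombieri--Pila and Heath-Brown \cite{BP,HB}. Large levels are handled by the inertia tori and adjoint traces of \cite{PR}, in a form with polynomial dependence on $r$ (Section~\ref{sec:large}). Two results that we quote, from \cite{GS,LPS}, rely on the classification of finite simple groups.

\section{Basic notions}\label{sec:basic}
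All implied constants are absolute. Probabilities refer to the uniform measure on $\B_n$. Up to a factor $2$, upper bounds may be computed without the condition $g_r\ne0$. A set is \emph{negligible} if its probability is $O(q^{-n}\exp(-r^{1/6}))$.

Put $g_0=T$, $\F=\overline{\F}_q$ and $K=\F(T)$. We identify ideals of $A$ with their monic generators. For a prime $\lambda$ write $k_\lambda=A/\lambda$ and $Q=|k_\lambda|$. Let $G_\fa$ be the image of $G_F$ on $\phi[\fa]$. We call $\fa$ \emph{full} if $G_\fa\supseteq\SL_r(A/\fa)$.

The determinant representation is that of $T+(-1)^{r-1}g_r\tau$; see \cite[Section~6]{Ray}. It is the Carlitz character twisted by a character of order dividing $q-1$. The Carlitz character is surjective on $G_K$ at every level \cite{Hayes}.

\subsection{Heights}
Let $h$ be the absolute logarithmic Weil height on projective space over $\overline F$, with $h(T)=1$. It vanishes exactly at the \emph{constant} points, those defined over $\F$. The height of a tuple $(x_i)$ is $h(1:x_1:\cdots)$, and the height of a subspace is that of its Pl\"ucker point. By expanding minors, the kernel and image of a matrix have height at most the sum of the heights of its columns. The same holds with rows.

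\begin{lemma}\label{lem:torsion}
Let $|\cdot|$ be an absolute value on $\overline F$ above a place $v$ of $F$, and put $m_v=\max(1,|g_0|,\dots,|g_r|)/|g_r|$.
\begin{enumerate}
\item Every torsion point satisfies $|x|\le m_v^{1/(q^r-q^{r-1})}$. Hence any tuple of $\F$-linear combinations of torsion points has height at most
\[
\mu:=n/(q^r-q^{r-1})\le2nq^{-r}.
\]
\item Suppose that $|g_j|\ge1$ and $|g_j|>|g_r|$ for some $j\ge1$. Then $\max_{x\in\phi[a]}|x|$ exceeds $1$ and is the same for all nonconstant $a\in A$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $|x|$ exceeds the bound in (i), the leading term of $\phi_T(x)$ dominates and $|\phi_T(x)|>|x|$. So $x$ has infinite orbit. The product formula gives $\sum_v\log_qm_v\le n$, which proves (i).

For (ii), put $N(\rho)=\max_i|g_i|\rho^{q^i}$. Its last break is at some $R>1$, and $N(\rho)>\rho$ for $\rho>1$. The Gauss norm of $\phi_a$ at a radius $\rho>1$ is therefore the $(\deg a)$-fold iterate of $N$. Since $N(R)>R$, the last break of this iterate is also at $R$.
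\end{proof}

\subsection{Two counts}
\begin{lemma}\label{lem:Z}
We have $\cZ\subseteq\cE$ and $|\cZ|=\frac{q-1}{q^n-1}(|\B_n|-|\B_0|)$.
\end{lemma}
\begin{proof}
The constant term of $P_1$ is $1$, and the other $P_j$ have constant term $0$. So for $\bg\in\cZ$ the common kernel of $P_1,\dots,P_n$ in $\F$ is finite and nonzero. It is stable under $\phi_T$, which acts on it as $P_0$. It thus consists of torsion points fixed by $[G_{\bg},G_{\bg}]$. As $\SL_r(\widehat A)$ is perfect, $\bg\in\cE$.

Allow $g_r=0$ for the moment, and let $c_r$ count the coprime tuples $(P_1,\dots,P_n)$. Factoring out the greatest common divisor, normalized to have constant term $1$, gives
\[
\frac1{1-q^nu}=\frac{1-u}{1-qu}\sum_{r\ge0}c_ru^r .
\]
Hence $z_r:=q^{nr}-c_r=\frac{q-1}{q^n-1}(q^{nr}-1)$. Finally $|\cZ|=q^rz_r-q^{r-1}z_{r-1}$.
\end{proof}

\begin{lemma}\label{lem:rare}
The probability that every prime factor of $g_r$ divides $g_{r-1}$ is at most $q^{-n}\exp(O(\sqrt n))$. If $\kappa<r$ and $q^{\kappa-1}\ge2n$, the probability that $g_r$ is nonconstant and all its prime factors divide $g_{r-1},\dots,g_{r-\kappa}$ is $O(nq^{1-\kappa-n})$.
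\end{lemma}
\begin{proof}
Write $g_r=c\prod_jf_j^j$ with the $f_j$ monic, squarefree and coprime. For given degrees $m_j=\deg f_j$, the probability is $O(q^{-n+(1-\kappa)\sum m_j})$. For $\kappa=1$, sum over the partitions of integers up to $n$. For the second claim, at most $n^m$ sequences have $\sum m_j=m$, and we sum over $m\ge1$.
\end{proof}

\subsection{Group theory}
\begin{lemma}\label{lem:criterion}
If $\lambda\lambda'$ is full for all primes $\lambda,\lambda'$ of equal degree, including $\lambda=\lambda'$, then $G_{\bg}\supseteq\SL_r(\widehat A)$.
\end{lemma}
\begin{proof}
Let $H$ be the closed commutator subgroup of $G_{\bg}$. By perfectness it maps onto $\SL_r(A/\lambda\lambda')$ for these pairs. Since $[\mathfrak{sl}_r,\mathfrak{sl}_r]=\mathfrak{sl}_r$ for $r\ge3$, commutators in the congruence filtration show that $H$ maps onto each $\SL_r(A_\lambda)$. The only simple quotient of this group is $\PSL_r(k_\lambda)$. By Goursat's lemma, $H$ therefore maps onto every product of two factors. Now apply \cite[Lemma~5.2.2]{Ribet}, which passes from pairs to finite products of perfect groups.
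\end{proof}

For a surjective functional $f$ on $R^r$, put $U_f=\{1+vf:v\in\ker f\}$. The case $t=1$ of the next lemma is due to Ray \cite[Section~7]{Ray}.

\begin{lemma}\label{lem:U}
Let $R=A/\lambda^j$, and let $G\subseteq\GL_r(R)$ be irreducible modulo $\lambda$. Suppose that a normal subgroup $N$ of $G$ meets some $U_f$ in a subgroup of index at most $t$, where $t^2<Q$. Then $N\supseteq\SL_r(R)$.
\end{lemma}
\begin{proof}
Some $r$ translates of $f$ form a basis of the dual. In these coordinates each additive group $S_{ij}=\{a:1+aE_{ij}\in N\}$, $i\ne j$, has index at most $t$. Commutators give $S_{il}S_{lj}\subseteq S_{ij}$ for distinct $i,l,j$.

Suppose that a nontrivial additive character $\chi$ kills $S_{ij}$. The pairing $\chi(ab)$ is perfect on a nonzero quotient ring $\overline R$, and $S_{il}$ is orthogonal to $S_{lj}$. So $(|\overline R|/t)^2\le|\overline R|$, contradicting $t^2<Q$. Thus $N$ contains all elementary matrices.
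\end{proof}

\begin{lemma}\label{lem:square}
Write $A/\lambda^2=k_\lambda[\epsilon]$, and assume $r\ge5$ or $Q>2$. If $\lambda$ is full and $\lambda^2$ is not, then a conjugate of $G_{\lambda^2}$ lies in $\GL_r(k_\lambda)\cdot(1+\epsilon k_\lambda)$.
\end{lemma}
\begin{proof}
Under these hypotheses, a subgroup of $\SL_r(k_\lambda[\epsilon])$ that maps onto $\SL_r(k_\lambda)$ contains a conjugate of $\SL_r(k_\lambda)$ \cite[Proposition~2.1]{EM}. Applying this to the commutator subgroup, we may assume $G_{\lambda^2}\supseteq\SL_r(k_\lambda)$.

An additive group of matrices normalized by $\SL_r(k_\lambda)$ consists of scalars or contains $\mathfrak{sl}_r$. So the kernel of $G_{\lambda^2}\to G_\lambda$ is scalar. Let $(1+\epsilon x)g_0\in G_{\lambda^2}$ with $g_0\in\GL_r(k_\lambda)$. Then $1+\epsilon(x-sxs^{-1})$ is in this kernel for every $s\in\SL_r(k_\lambda)$. The map $s\mapsto x-sxs^{-1}$ is thus a homomorphism to the scalars, so it vanishes. Hence $x$ is scalar.
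\end{proof}

\section{Stable reduction and inertia}\label{sec:local}
Call a prime $\p$ \emph{stable} if it does not divide all of $g_1,\dots,g_r$. Let $s$ be the largest index with $\p\nmid g_s$, and call $\delta=r-s$ the \emph{drop} of $\p$. Tate uniformization \cite[Proposition~7.2]{Drinfeld} gives a module $\psi$ of rank $s$ with good reduction over $F_\p$, a lattice $\Lambda$ of rank $\delta$, and exact sequences
\[
0\longrightarrow\psi[a]\xrightarrow{\ \exp_\Lambda\ }\phi[a]\longrightarrow\Lambda/a\Lambda\longrightarrow0 .
\]
The image of $\psi[a]$ is the set of integral points of $\phi[a]$. Let $I^+$ be the wild inertia group at $\p$. We extend the valuation argument of \cite[Theorem~3.6]{Ray} to any drop.

\begin{lemma}\label{lem:orbit}
Suppose $\delta\ge1$. Let $\gamma$ be a shortest nonzero vector of $\Lambda$, and let $t\le n$ be the largest finite value of $v_\p(g_j)$ with $j>s$. If $a$ is nonconstant and $\psi_a(z)=\gamma$, then the $I^+$-orbit of $\exp_\Lambda(z)$ has at least $q^{s\deg a}/t$ elements.
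\end{lemma}
\begin{proof}
If $z'$ is shortest in its class modulo $\Lambda$, the product defining $\exp_\Lambda$ gives $|\exp_\Lambda(z')|\ge|z'|$, with equality when $|z'|<|\gamma|$. Hence $\exp_\Lambda(z)$ has valuation $v_\p(\gamma)/q^{s\deg a}$. Likewise the smallest nonintegral root of $\phi_T$ has valuation $v_\p(\gamma)/q^s$. The Newton polygon then gives $v_\p(\gamma)=-v_\p(g_j)/(q^{j-s}-1)$ for some $j>s$. Since valuations in the maximal tame extension are $p$-integral, the claim follows.
\end{proof}

\begin{corollary}\label{cor:dropone}
Let $\p$ have drop one, and put $t=v_\p(g_r)$.
\begin{enumerate}
\item If $Q>t$, every proper $G_F$-stable subspace of $\phi[\lambda]$ is integral at $\p$.
\item Let $\lambda,\lambda'\ne\p$ be primes, possibly equal, of norm greater than $t^2$. If $\phi[\lambda]$ and $\phi[\lambda']$ are irreducible, then $\lambda\lambda'$ is full.
\end{enumerate}
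\end{corollary}
\begin{proof}
Here $\Lambda=A\gamma$, and $I^+$ fixes $\gamma$. A nonintegral stable subspace $W$ contains a point $x$ as in Lemma~\ref{lem:orbit}. The orbit of $x$ lies in $x+(W\cap\exp_\Lambda\psi[\lambda])$. If $W$ is proper, this set has at most $Q^{r-2}$ elements. This proves (i).

At level $\lambda\lambda'$, the same lemma shows that $I^+$ maps onto a subgroup of index at most $t$ in $\Hom_A(\Lambda,\psi[\lambda\lambda'])$. If $\lambda=\lambda'$, apply Lemma~\ref{lem:U} directly. Otherwise apply it to the kernels of the two projections.
\end{proof}

\begin{lemma}\label{lem:isogeny}
Let $W\subseteq\phi[\lambda]$ be a nonzero $G_F$-stable subspace with $q^m$ elements. Let $\mathfrak s$ be a product of distinct primes of drop one at which $W$ is integral. Then $q^{m-r}\deg\mathfrak s\le n+m+1$.
\end{lemma}
\begin{proof}
The polynomial $f=\prod_{x\in W}(X-x)$ is an isogeny $\phi\to\phi'$ over $F$, and $g_r'=g_r^{q^m}$. Consider the graded height
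\[
h_G(\phi')=\sum_v\Bigl(\max_{1\le i\le r}\frac{\log_q|g_i'|_v}{q^i-1}-\frac{\log_q|g_r'|_v}{q^r-1}\Bigr).
\]
Every term is nonnegative. At $\p\mid\mathfrak s$ the polynomial $f$ is monic and integral, so $\phi'$ is integral with reduction of rank $r-1$. Hence $h_G(\phi')\ge q^{m-r}\deg\mathfrak s$. On the other hand $h_G(\phi)\le n$, and $h_G(\phi')\le h_G(\phi)+\deg\lambda+1$ by \cite[Theorem~3.1]{BPR}.
\end{proof}

Now let $\p=\lambda$ be stable, and put $V=\phi[\lambda]$. Let $V^1=\exp_\Lambda\psi[\lambda]$, and let $V^0\subseteq V^1$ consist of the points reducing to zero. Put $\eta=\dim V^0\ge1$. Inertia acts trivially on $V^1/V^0$. It acts on $V^0\cong\F_{Q^\eta}$ through a surjection onto $\F_{Q^\eta}^\times$; see \cite[Proposition~2.7]{PRring} or \cite[Lemma~4.1]{Ray}.

Choose a lift, of order prime to $p$, of a generator of tame inertia. On $\Lambda$ it is semisimple with characteristic polynomial over $\F_q$. So its order $N$ on $\Lambda$ is at most $\max(1,q^\delta-1)$. Let $\theta$ be its $N$-th power. Then
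\begin{equation}\label{eq:theta}
\begin{gathered}
\theta\text{ is trivial on }V/V^0\text{ and on }\phi[\lambda']\text{ for every }\lambda'\ne\lambda,\\
\theta|_{V^0}\text{ generates a subgroup of index at most }N\text{ in }\F_{Q^\eta}^\times .
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:support}
Let $\lambda$ be any prime.
\begin{enumerate}
\item Suppose that some prime has drop $\delta\ge1$ with $q^{r-\delta}>n$. Then $G_\lambda$ contains $g\ne1$ with $\rk(g-1)\le2\delta+\log_2n$. If $\delta=1$ and $q>n$, it contains a transvection.
\item Suppose that $\mu<1$, that $g_r$ is constant, and that $\deg g_i=\deg g_j=n$ for some $i\le\kappa$ and $j\ge r-\kappa\geq1$. Then $G_\lambda$ contains $g\ne1$ with $\rk(g-1)\le2\kappa$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $\p$ be the prime, and let $P$ be the image of $I^+$. It has an orbit of size at least $Q^s/n>1$. If $\p\ne\lambda$, then $P$ fixes $\psi[\lambda]$ and we are done. Let $\p=\lambda$. Then $P$ acts trivially on $V^0$ and on $V^1/V^0$. There are three cases.

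If $Q^\eta\ge Q^s/n$, every $g\in P$ has $\rk(g-1)\le r-\eta\le\delta+\log_Qn$. This gives both claims.

If $\eta\le\delta$, every $g\in P$ has $\rk(g-1)\le2\delta$. When $\delta=1$ and $q>n$, we have $|P|>Q^{s-1}$. The map $P\to\Hom(V^1/V^0,V^0)$ then has a nontrivial kernel, which supplies a transvection.

In the remaining case, $P$ acts nontrivially on $V/V^0$ and $V=V^0\oplus V^\theta$. Since $\theta$ has order prime to $p$ and is trivial on $V/V^0$, the centralizer $C_P(\theta)$ has the same image on $V/V^0$ as $P$. Its elements preserve $V^\theta$, so they fix $V^1$ pointwise.

(ii) Take $i$ minimal and $j$ maximal, and put $d=\deg\lambda$. Through $x_l=\phi_{T^l}(x)$, the points of $\phi[\lambda]$ are the solutions of
\[
T^{-n}\bigl(\phi_T(x_l)-x_{l+1}\bigr)=0\qquad(0\le l<d),
\]
where $x_d$ is the $\F_q$-linear combination of $x_0,\dots,x_{d-1}$ given by $\lambda$. At $\infty$ these equations reduce to $P_n(x_l)=0$. By Hensel's lemma for finite complete intersections, the integral solutions form a subspace of dimension $j$. Those reducing to zero form a subspace of dimension $i$. Inertia at $\infty$ is trivial on the quotient, so its elements satisfy $\rk(g-1)\le i+r-j$. It is nontrivial on $\phi[\lambda]$, since Lemma~\ref{lem:torsion} gives a point with $0<\log_q|x|_\infty\le\mu<1$.
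\end{proof}

\section{Mahler operators and reducibility}\label{sec:mahler}
Let $\zeta\in\F$ be a root of $\lambda$. Let $V_\zeta$ be the $\zeta$-eigenspace of $T$ on $\phi[\lambda]\otimes_{\F_q}\F$, with $G_F$ acting on the first factor. It is the extension of scalars of $\phi[\lambda]$ from $k_\lambda$ to $\F$. Define $\F$-linear maps
\[
e_i:V_\zeta\to F^{\sep},\qquad e_i(x\otimes c)=cx^{q^i}.
\]
They satisfy $\sum_{i=0}^rg_ie_i=\zeta e_0$. By Moore's determinant they span $\Hom_\F(V_\zeta,\overline F)$ over $\overline F$.

Fix $\varphi\in G_F$ inducing $c\mapsto c^q$ on $\F$, and put $\sigma(z)=(\varphi^{-1}z)^q$. This automorphism of $\overline F$ fixes $\F$, sends $T$ to $T^q$, and multiplies heights by $q$. Let it act on maps by $(\sigma y)(v)=\sigma(y(\varphi v))$. Then $\sigma e_i=e_{i+1}$, and any $r$ consecutive $e_i$ form a basis. In the skew polynomial ring $K\{\sigma\}$ put
\[
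L=\sum_ig_i\sigma^i=\sum_jT^jP_j(\sigma).
\]
The $G_K$-equivariant maps $V_\zeta\to F^{\sep}$ form the module
\[
\M_\zeta=\bigoplus_{i<r}Ke_i\cong K\{\sigma\}/K\{\sigma\}(L-\zeta).
\]
Define $h(y)$ as the height of the values of $y$ on a basis. Then $h(\sigma y)=qh(y)$ and $h(e_i)\le q^i\mu$.

For $0<c<r$, call $(L_1,L_2)$ a \emph{$c$-pair} if $L_1\in K\{\sigma\}$ has order $c$ and $L_2=\sum a_i\sigma^i$ has order $r-c$, with $a_i\in\F[T]$ of degree at most $4nq^{-c}$. Let $\cF_c$ be the set of tuples such that $L-L_1L_2\in K$ for some $c$-pair.

\begin{proposition}\label{prop:factor}
\leavevmode
\begin{enumerate}
\item If $V_\zeta$ has a $G_F$-stable subspace of codimension $c$, with $0<c<r$, then $L-\zeta=L_1L_2$ for a $c$-pair. If also $q^c>4n$, then $\bg\in\cZ$.
\item If $e_0\in(\sigma-\alpha)\M_\zeta$ for some $\alpha\in\F$, then $\bg\in\cF_1$. If also $q>4n$, then $\bg\in\cZ$.
\end{enumerate}
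\end{proposition}
\begin{proof}
(i) Put $k=r-c$. A relation among the restrictions of the $e_i$ to the subspace propagates under $\sigma$. So $e_0,\dots,e_{k-1}$ remain independent there. The unique relation among $e_0,\dots,e_k$ is defined over $K$ and is a right factor $L_2$ of $L-\zeta$. Its height is at most $\mu q^{k+1}/(q-1)\le4nq^{-c}$. If this is less than $1$, then $L_2\in\F[\sigma]$. Comparing powers of $T$ shows that it divides $P_1,\dots,P_n$.

(ii) Let $(\sigma-\alpha)y=e_0$. Then $qh(y)\le h(y)+\mu$. Write $y=Ye_0$ with $Y$ of order less than $r$. By Cramer's rule, the coefficients of $Y$ have joint height at most $\mu q^r/(q-1)\le4n/q$. Moreover $(\sigma-\alpha)Y-1=u(L-\zeta)$ for some $u\in K^\times$. Clearing denominators in $Y$ gives a $1$-pair. If $q>4n$, then $u(L-\zeta)\in\F[\sigma]$ and we conclude as in (i).
\end{proof}

The factors may be defined over a large extension of $\F_q$, so we count them geometrically.

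\begin{lemma}\label{lem:bezout}
Let $Z\subseteq\mathbb A^M\times\mathbb A^N$ be an open subset of a set defined over $\F$ by equations of degree at most $\delta$ in the first variables and at most one in the second. Let $\pi$ be a coordinate projection of $\mathbb A^N$. Suppose $\dim\pi(Z_y)\le D$ for every $y\in\mathbb A^M$. Then $\pi(Z)$ has at most $\delta^M\binom{M+N}Mq^{M+D}$ points with coordinates in $\F_q$.
\end{lemma}
\begin{proof}
The set $Z$ is open in a linear section of a Segre--Veronese variety of degree $\delta^M\binom{M+N}M$. By B\'ezout's inequality, this bounds the sum of the degrees of its components. Linear projection does not increase degrees, and $\dim\pi(Z)\le M+D$. An affine variety of dimension $j$ and degree $\Delta$ has at most $\Delta q^j$ points over $\F_q$.
\end{proof}

\begin{proposition}\label{prop:count}
There are absolute constants $r_0$ and $C_0$ with the following properties.
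\begin{enumerate}
\item If $r\ge r_0$, then $\bigcup_{c\le\sqrt r}\cF_c$ has probability at most $q^{-rn/3}$.
\item Suppose $n\ge C_0r^3$, and fix $g_2,\dots,g_r$. There are at most $q^{n/2}$ values of $g_1$ for which some $V_\zeta$ has a nonzero stable subspace of codimension $c$ with $q^c\ge C_0r^3$.
\end{enumerate}
\end{proposition}
\begin{proof}
Suppose $L-L_1L_2\in K$. The coefficients of $\sigma^{r-c},\dots,\sigma^r$ give a triangular system for $L_1$, with determinant $b=\prod_{j=0}^c\sigma^j(a_{r-c})$. By Cramer's rule $L_1=b^{-1}\sum b_j\sigma^j$, where $b$ and the $b_j$ are polynomials of degree at most $n+2q^c\cdot4nq^{-c}=9n$.

(i) Consider the equations $bg_i=\sum_jb_j\sigma^j(a_{i-j})$ for $1\le i\le r$, with $bb_c\ne0$. As first variables take the coefficients of $b,b_0,\dots,b_c$, now independent. As second variables take those of the $g_i$ and $a_i$. The equations are bilinear, with $M=(c+2)(9n+1)$ and $N\le5rn$.

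For fixed first variables, the possible $(g_1,\dots,g_r)$ form a vector space. The last nonzero entry of such a tuple lies in $(b_c/b)\F(T^q)$. Its degree is therefore fixed modulo $q$. So the space has dimension at most $r(n/2+1)$. For large $r$, Lemma~\ref{lem:bezout} bounds the probability of $\cF_c$ by $2(qr)^Mq^{-rn/2}$. Since $M\le30n\sqrt r$, this proves (i).

(ii) Now take the coefficients of $L_2$ as first variables. As second variables take $\zeta$ and the coefficients of $g_1$ and the $b_j$. The equation $b(L-\zeta)=(\sum b_j\sigma^j)L_2$ has degree at most $r$ in the first variables. We impose $a_{r-c}\ne0$. Here $M\le M_0:=5n/(C_0r^2)$ and $N\le12rn$.

For fixed $L_2$, two solutions differ by an operator $u\sigma-\xi$, with $\xi\in\F$, which is a left multiple of $L_2$. Since $a_0\ne0$, the scalar $\xi$ determines $u$. So $D\le1$. Summing over $c$, we get at most $r(8C_0r^4)^{M_0}q^{M_0+1}$ values of $g_1$. This is at most $q^{n/2}$ when $C_0$ is large.
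\end{proof}

We enlarge $r_0$ so that $r_0\ge6$ and $2^{\sqrt r}\ge C_0r^3$ for $r\ge r_0$.

\section{Small boxes}\label{sec:small}
Let $n_0$ be the absolute constant chosen in Section~\ref{sec:large}. In this section $2\le n<n_0r^{20}$, and we are in one of two cases:
\[
\text{(a) } r\ge r_1,\qquad\qquad\text{(b) } r<r_1\text{ and }q\ge q_1.
\]
Here $r_1$, and then $q_1$, are sufficiently large absolute constants. In case (b), $n$ is bounded. In both cases $q^{r/2-1}/(rn^2)$ is as large as we wish. Put $\kappa=\lceil r^{1/5}\rceil$. Let $c$ be the least integer with $q^{c-1/2}>4n$. Thus $c\ll\log r$ in case (a), and $c=1$ in case (b).

\begin{lemma}\label{lem:generic}
Outside $\cZ$ and a negligible set, the following hold.
\begin{enumerate}[label=\textup{(G\arabic*)},leftmargin=3em]
\item Every $V_\zeta$ is irreducible, and $e_0\notin(\sigma-\alpha)\M_\zeta$ for all $\alpha\in\F$.
\item $\gcd\{i:g_i\ne0\}=1$.
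\item Some place $v_0$ satisfies Lemma~\ref{lem:torsion}(ii). In case (a), every $G_\lambda$ contains $g\ne1$ with $\rk(g-1)\le3\kappa$. In case (b), every $G_\lambda$ contains a transvection.
\item In case (a), some three of the $P_j$ satisfy no nontrivial relation $B_1P+B_2P'+B_3P''=B_4$ with $B_i\in\F[\sigma]$ of degree at most $2c$. In case (b), either $\deg g_r\ne1$ or $g_1,g_2,g_r$ are linearly independent over $\F$.
\end{enumerate}
\end{lemma}
\begin{proof}
Propositions~\ref{prop:factor} and~\ref{prop:count}(i) give (G1). Condition (G2) fails with probability $O(rq^{-(n+1)r/2})$.

For (G3) we use Lemmas~\ref{lem:rare} and~\ref{lem:support}. In case (b) there is a prime of drop one, except with probability $O(q^{-n})$. In case (a), a nonconstant $g_r$ has a prime factor of drop at most $\kappa$, except on a set of probability $O(nq^{1-\kappa-n})$. For constant $g_r$, Lemma~\ref{lem:support}(ii) applies except on a set of probability $O(q^{-n-\kappa})$.

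In case (b), (G4) fails with probability $O(q^{1-n}\cdot q^{1-n})$, which is $O(q^{-n})$. In case (a), a relation over $\F$ gives one over $\F_q$. For a given triple this has probability at most $q^{8c+4-r}$. There are at least $n/5$ disjoint, hence independent, triples. So (G4) fails with probability $O(q^{-rn/10})$.
\end{proof}

\begin{theorem}\label{thm:small}
Conditions \textup{(G1)--(G4)} imply $G_{\bg}\supseteq\SL_r(\widehat A)$.
\end{theorem}

Fix primes $\lambda,\lambda'$ of equal degree, with roots $\zeta,\zeta'$. Put $V=V_\zeta$ and $G=G_\lambda$.

\subsection{Rigidity}
Choose a prime $\fl\nmid g_r\lambda\lambda'$ of norm $|\fl|\ll qn$. Let $E\supseteq K$ be the maximal abelian extension of $F$ unramified at $\fl$, and put $\Gamma=G_E$. At any level prime to $\fl$, the image of $\Gamma$ is the commutator subgroup of the image of $G_F$.

Put $\beta=1/(|\fl|+1)$. We claim that
\begin{equation}\label{eq:gap}
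\text{a projective point of degree at most $j$ over $E$ and height $<\beta/j$ is constant.}
\end{equation}
This is the Frobenius congruence argument of Amoroso and Dvornicich \cite{AD}. For nonconstant $x\in E$, the functions $\operatorname{Frob}_\fl(x)$ and $x^{|\fl|}$ have different heights, so they are distinct. They agree at every point above $\fl$. Hence $h(x)+|\fl|h(x)\ge1$. The general case follows by taking ratios of coordinates and minimal polynomials.

Let $\M_E=E\otimes_K\M_\zeta$, the space of $\Gamma$-equivariant linear maps $V\to F^{\sep}$. For a place $v$ of $F$, let $\nu_v(y)$ be the maximum of $\log^+|y(x)|_w$ over $x\in V$ and $w\mid v$. Then $\nu_v(\sigma y)=q\nu_v(y)$. The ultrametric inequality gives
\begin{equation}\label{eq:nu}
\nu_v(By)=q^{\deg B}\nu_v(y)\qquad(0\ne B\in\F[\sigma]).
\end{equation}
Let $\Phi:V_\zeta\to V_{\zeta^q}$ be the $G_F$-equivariant map $x\otimes a\mapsto x\otimes a^q$. Since $e_0\circ\varphi\Phi=\varphi\circ e_0$, the number $\nu_v(e_0)$ is the same for all roots of $\lambda$. It therefore equals $\max_{x\in\phi[\lambda]}\log^+|x|$. By (G3), $\nu_{v_0}(e_0)$ is positive and independent of $\lambda$.

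\begin{lemma}\label{lem:tiny}
If $y\in\M_E$ and $h(y)\le\sqrt q\,\mu$, then $y\in\F[\sigma]e_0$.
\end{lemma}
\begin{proof}
First, every nonzero $B\in\F[\sigma]$ is injective on $\M_E$. By \eqref{eq:nu}, an element of its kernel takes values in $\F$, so it is a $\Gamma$-invariant functional on $V$. If it were nonzero, irreducibility would make $\Gamma$ act trivially. Then $G$ would be abelian, which is impossible.

Put $a=\lceil(r-1)/2\rceil$ and $b=\lfloor(r-1)/2\rfloor$. The $r+1$ vectors $e_0,\dots,e_a,y,\dots,\sigma^by$ are dependent. Their space of relations is defined over $E$ and has height at most $4\mu q^{r/2}<\beta$. So it is constant, and $By=B_1e_0$ for some $B,B_1\in\F[\sigma]$ with $B\ne0$.

The group $\operatorname{Gal}(E/K)$ acts on $\M_E$, fixes $e_0$, and commutes with $\sigma$ because $E/F$ is abelian. Injectivity of $B$ therefore gives $y\in\M_\zeta$.

Choose $B$ of least degree. If it is nonconstant, write $B=(\sigma-\alpha)B'$ and $B_1=(\sigma-\alpha)B_1'+\xi$ with $\xi\in\F$. Then $(\sigma-\alpha)(B'y-B_1'e_0)=\xi e_0$. By (G1) we have $\xi=0$. So $B'y=B_1'e_0$, contradicting minimality.
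\end{proof}

Below, semilinear and sesquilinear refer to integer powers of $a\mapsto a^p$, including the identity.

\begin{proposition}\label{prop:rigid}
Every $\Gamma$-equivariant semilinear bijection $u:V_\zeta\to V_{\zeta'}$ is a scalar multiple of a power of $\Phi$. In particular, $V$ is irreducible under $\Gamma$.
\end{proposition}
\begin{proof}
Compose with a power of $\Phi$, and invert if necessary. We may then assume $u(ax)=a^{1/\pi}u(x)$, where $\pi$ is a power of $p$ with $1\le\pi\le\sqrt q$. Lemma~\ref{lem:tiny} gives $(e_0\circ u)^\pi=Be_0$. Comparing $\nu_{v_0}$ gives $\pi=q^{\deg B}$. So $\pi=1$ and $B$ is a scalar.

Apply this to $\varphi^iu\varphi^{-i}$, and then apply $\sigma^i$. We get $e_i\circ u=c_ie_i$ with $c_i\in\F^\times$, for all $i\ge0$. Up to scaling, $\sigma^j(L-\zeta)$ is the only relation among $e_j,\dots,e_{j+r}$. Hence $\zeta'=\zeta$, and $c_{j+i}=c_j$ whenever $g_i\ne0$. By (G2) all the $c_j$ are equal, so $u$ is scalar.

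The $\Gamma$-module $V$ is semisimple by Clifford's theorem, so the last claim follows.
\end{proof}

\begin{corollary}\label{cor:orbits}
A subspace $W\subset V$ of dimension $k$, with $0<k<r$, has $\gg q^{r-k-1}/n^2$ translates under $\Gamma$. In particular, $G$ is primitive.
\end{corollary}
\begin{proof}
Suppose there are $j$ translates. The space of relations among $e_0,\dots,e_k$ on $W$ is nonzero. It has degree at most $j$ over $E$ and height at most $4nq^{k-r}$. If it were constant, a nonzero element $Be_0$ of $\M_\zeta$ would vanish on $W$. Its kernel would then be a proper nonzero $\Gamma$-submodule. So \eqref{eq:gap} gives $j\ge\beta q^{r-k}/(4n)$. A block of a nontrivial system of imprimitivity has $k\le r/2$ and $j\le r$, which this bound excludes.
\end{proof}

\begin{proposition}\label{prop:forms}
There is no $\Gamma$-invariant perfect sesquilinear pairing $V_\zeta\times V_{\zeta'}\to\F$.
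\end{proposition}
\begin{proof}
As before, we may assume that the pairing is linear in the first variable and semilinear for $a\mapsto a^\pi$ in the second, with $1\le\pi\le\sqrt q$. For dual bases $(x_l)$ and $(x_l')$ put
\[
b_{ij}=\sum_le_i(x_l)\,e_j(x_l')^\pi\in E .
\]
The matrix $(b_{ij})_{0\le i,j<r}$ is invertible, and $h(b_{ij})\le(q^i+\pi q^j)\mu$. By Schur's lemma, $G_F$ scales the dual tensor of the pairing by a character $\chi$. Hence
\[
\gamma b_{ij}=\chi(\gamma)b_{ij}\quad(\gamma\in G_K),\qquad b_{i+1,j+1}=\chi(\varphi)\,\sigma b_{ij}.
\]
By invertibility, some $b_{ij}$ with $i\le\lceil(r-1)/2\rceil$ and $j\le\lfloor(r-1)/2\rfloor$ is nonzero. It is constant by \eqref{eq:gap}. So $\chi$ is trivial on $G_K$, and all $b_{ij}$ lie in $K$. For $i,j\le r-c$ their height is less than $1$. After shifting, we find that $b_{ij}\in\F$ whenever $|i-j|\le r-c$.

In case (b), the determinants of $(b_{ij})_{1\le i,j\le r}$ and $(b_{ij})_{0\le i,j<r}$ are both constant. Their ratio is $\pm(T-\zeta)(T-\zeta')^\pi/g_r^{1+\pi}$, so $\deg g_r=1$. The identities $\sum_ig_ib_{ij}=\zeta b_{0j}$ for $1\le j<r$ are $r-1$ independent constant relations among $T-\zeta,g_1,\dots,g_r$. These polynomials thus span at most a plane, contradicting (G4).

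In case (a), consider the functionals $\sigma^i\mapsto b_{ij}$, for $3c\le j\le r-c$, on polynomials in $\F[\sigma]$ of degree at most $r+2c$. They are $\F$-valued and independent, so their common kernel has dimension $6c$. Compare powers of $T$ in the relations given by $\sigma^m(L-\zeta)$ for $0\le m\le2c$. This shows that the kernel contains $\sigma^m(P_0-\zeta)$ and $\sigma^mP_l$ for $l\geq1$. Since $3(2c+1)>6c$, this contradicts (G4).
\end{proof}

\begin{proposition}\label{prop:tensor}
In case (a), $G$ preserves no nontrivial tensor decomposition of $V$.
\end{proposition}
\begin{proof}
Suppose $G$ preserves $V=V_1\otimes V_2$, with $a=\dim V_1\ge2$ minimal. A nonscalar $g=g'\otimes g''$ has $\rk(g-1)\ge a$, as one sees by triangularizing one factor. So $a\le3\kappa$ by (G3).

Put $\cA_0=\End(V_1)\subset\End(V)$. A subalgebra of $\cA_0$ normalized by $G$ is semisimple by irreducibility, and simple by primitivity. By minimality of $a$, it is $\F$ or $\cA_0$.

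Put $\cA=\cA_0\otimes\overline F$. Let $\sigma$ act on it by $u\mapsto\varphi^{-1}u^\sigma\varphi$, where $u^\sigma$ is taken entrywise. Then $\sigma(y\circ u)=\sigma y\circ\sigma u$. With $m=\lfloor r/4\rfloor$, define
\[
R_j=\Bigl\{(u_0,\dots,u_m)\in\cA^{m+1}:\sum_ie_{i+j}\circ u_i=0\Bigr\}=\sigma^jR_0 .
\]
These right $\cA$-modules are nonzero, because $(m+1)a^2>r$. Their heights are at most $rq^{m+j}\mu$. An element $\gamma\in G_K$ carries $R_j$ to $u_\gamma^{-1}R_j$, where $u_\gamma\in\cA_0^\times$ is the first tensor factor of $\gamma$.

Let $S_j=\{u\in\cA:uR_i\subseteq R_i\text{ for }0\le i\le j\}$. For some $j\le a^2$ we have $S_j=S_{j+1}\subseteq\sigma S_j$, and hence $S_j=\sigma S_j$. So $S_j$ has height zero. It is thus constant, and normalized by $\varphi$ and by $G_K$. Therefore it is $\overline F$ or $\cA$. In the second case $R_0$ would be a bimodule and would contain a nonzero tuple of scalars. This contradicts the independence of $e_0,\dots,e_m$. Hence $S_j=\overline F$.

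View $x=(R_0,\dots,R_{j+1})$ as a projective point through the Pl\"ucker and Segre embeddings. Then $h(x)\le q^{-2r/3}$. The coordinates of $ux$, for $u\in\cA^\times$, are linear in $x$ and of degree at most $r^2$ in $u$. The closure of the orbit of $x$ therefore has degree at most $\Delta=r^{2a^2}$, and is cut out by forms of degree $\Delta$. These forms make up the kernel of a matrix with at most $(r^2\Delta+1)^{a^2}$ rows, whose entries are forms of degree $\Delta$ in $x$. This kernel is $\Gamma$-stable, so it is defined over $E$. Its height is at most $r^{O(a^4)}q^{-2r/3}$, which is less than $\beta$ since $a^4\ll r^{4/5}$. So the orbit is defined over $\F$.

Write $R_i=uR_i^0$ for $i\le j+1$, with each $R_i^0$ constant. Then $u^{-1}\sigma(u)$ maps the constant space $\sigma R_i^0$ to $R_{i+1}^0$ for all $i\le j$. Since $S_j=\overline F$, these conditions define a line in $\cA$, and this line is constant. So the projective height of $u$ satisfies $qh(u)=h(u)$. Thus $x$ is constant, and is fixed by $\Gamma$. It follows that $u_\gamma$ is scalar for all $\gamma\in\Gamma$. This contradicts the irreducibility of $V$ under $\Gamma$.
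\end{proof}

Nor is $V$ tensor induced in case (a). Otherwise the commutator of the element in (G3) with a suitable tensor product of matrices would be a nonscalar tensor product $g$ with $\rk(g-1)\le6\kappa<\sqrt r$, which is impossible.

\subsection{Proof of Theorem~\ref{thm:small}}
We use two results on finite irreducible subgroups of $\GL_r(\F)$.
\begin{enumerate}
\item (Guralnick--Saxl \cite[Section~7]{GS}.) Let $r>10$. Suppose the group is primitive and tensor indecomposable, and contains a nonscalar $g$ with $\rk(g-1)<\sqrt r/2$. Then it normalizes, and contains, a quasisimple classical group in its natural representation or an alternating group in its deleted permutation module.
\item (See \cite{Wagner,Kantor} and the account in \cite{Eberhard}.) Let $r\ge3$. If the group is generated by transvections, then it is a classical group in its natural representation, or it has an abelian normal subgroup of index bounded in terms of $r$.
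\end{enumerate}

In case (a), apply (i) to $G$. In the alternating case some line has at most $(r+2)^2$ translates, which Corollary~\ref{cor:orbits} excludes.

In case (b), let $S$ be generated by the transvections of $G$. It acts homogeneously because $G$ is primitive. It is then irreducible because it contains a transvection. Suppose it has an abelian subgroup of bounded index. Then it has a characteristic one, which is scalar by primitivity. So $S$, and hence $G$ modulo scalars, has bounded order. Corollary~\ref{cor:orbits} excludes this too.

In both cases $G$ has an irreducible normal subgroup $S$ which preserves a perfect sesquilinear form, or is conjugate to $\SL_r(k')$ for a subfield $k'\subseteq k_\lambda$. If $k'\ne k_\lambda$, then $S$ commutes with a semilinear bijection whose field automorphism is nontrivial on $k_\lambda$. Such a form or bijection is unique up to scalars. So $G$ scales it by a character, and $\Gamma$ fixes it. This contradicts Proposition~\ref{prop:forms} or~\ref{prop:rigid}. Hence $\lambda$ is full, and so is $\lambda'$.

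Suppose that $\lambda\ne\lambda'$ and $\lambda\lambda'$ is not full. Let $S$ be the last term of the derived series of $G_{\lambda\lambda'}$. By Goursat's lemma, it is the graph of an isomorphism $\SL_r(k_\lambda)\to\SL_r(k_{\lambda'})$. Such an isomorphism is induced by a semilinear bijection $V_\zeta\to V_{\zeta'}$ or by a sesquilinear pairing. As above, $\Gamma$ fixes this map or pairing. The same two propositions give a contradiction.

Finally, suppose that $\lambda^2$ is not full. By Lemma~\ref{lem:square}, $\gamma\in G_F$ acts as $\gamma_0(1+\epsilon\chi(\gamma))$, where $\gamma_0\in\GL_r(k_\lambda)$ and $\chi$ is an additive character. We may take $\epsilon=T-\zeta$. Let $\widetilde V$ be the generalized $\zeta$-eigenspace in $\phi[\lambda^2]\otimes\F$. The map $\epsilon:\widetilde V\to V$ has a section $\iota$ with $\gamma\iota\gamma^{-1}=\iota+\chi(\gamma)\,\mathrm{id}_V$. Then $e_0\circ\iota$ lies in $\M_E$ and has height at most $\mu$. By Lemma~\ref{lem:tiny} it is $G_K$-equivariant, so $\chi$ vanishes on $G_K$. The determinant modulo $\lambda^2$ then has order prime to $p$ on $G_K$. This contradicts the surjectivity of the Carlitz character.

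Lemma~\ref{lem:criterion} completes the proof.\qed

\section{Large boxes}\label{sec:large}
In this section $n\ge n_0r^{20}$, where $n_0$ is a sufficiently large absolute constant. The notation $o(\cdot)$ refers to $n\to\infty$, uniformly in $q$ and $r$. Call a prime \emph{small} if its degree is at most $n^{2/3}$, and \emph{large} otherwise.

\subsection{Small primes}
We vary $g_1$ alone. The generic Galois group with all middle coefficients free was found by Breuer \cite{Breuer}. The Artin--Schreier description used below is a form of Poonen's pairing \cite{Poonen}.

\begin{lemma}\label{lem:monodromy}
Fix $g_2,\dots,g_r$, and let $g_1=X$ be an indeterminate. For every nonzero $a\in A$, the Galois group of $\phi[a]$ over $\overline F(X)$ contains $\SL_r(A/a)$.
\end{lemma}
\begin{proof}
Work over $\overline F((1/X))$ with $v(X)=-1$. For a suitable $u$ with $v(u)=1/(q-1)$ in a tame extension, $u^{-1}\phi u$ has stable reduction of rank one. It is uniformized by the Carlitz module $\psi$ and a lattice $\Lambda$ of rank $r-1$. By the Newton polygon, all its nonintegral $T$-torsion points have valuation $-b/q$, where
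\[
b=\frac{q^r-1}{(q-1)(q^{r-1}-1)}.
\]
As in the proof of Lemma~\ref{lem:orbit}, the shortest vectors of $\Lambda$ have valuation $-b$, and every nonzero class in $\Lambda/T\Lambda$ contains one. Together with $0$ they form an $\F_q$-space $\Lambda_0$, and $\Lambda=A\otimes\Lambda_0$.

Elements of $\Lambda_0$ are determined by their leading terms, so wild inertia fixes $\Lambda$. The nonzero elements of $u\Lambda_0$ have valuation $-q^{r-1}/(q^{r-1}-1)$. So inertia multiplies their leading terms by all of $\F_{q^{r-1}}^\times$. These leading terms therefore form a line over $\F_{q^{r-1}}$. Also, some element of inertia has no eigenvalue $1$ on $\phi[\lambda]/\psi[\lambda]$, for every $\lambda$.

We claim that wild inertia maps onto $\Hom_A(\Lambda,\psi[a])$. Let $(\gamma_j)$ be a basis of $\Lambda_0$, and let $\psi_a(z_j)=\gamma_j$. A nontrivial character of this group has the form $f\mapsto\sum_j\chi_j(f(\gamma_j))$, with $\chi_j:\psi[a]\to\F_p$ not all zero. Interpolate $\chi_j$ by an additive polynomial $f_j$ of degree less than $\deg\psi_a$. Then $f_j^p-f_j=y_j\psi_a$, with $y_j\in F(\psi[a])$ not all zero. On wild inertia our character is the Artin--Schreier character of
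\[
w^p-w=\sum_jy_j\gamma_j,\qquad w=\sum_jf_j(z_j).
\]
The field $F(\psi[a])$ has constant field $\F_q$, so the leading terms on the right do not cancel. Thus $v(w)=-b/p$, which is not $p$-integral. So the character is nontrivial on wild inertia, proving the claim.

A nonzero Galois-stable $W\subseteq\phi[\lambda]$ therefore contains $\psi[\lambda]$. Then $\phi[\lambda]/W$ is unramified on the affine line and tame at infinity, so Galois acts trivially on it. It must be zero, by the element without eigenvalue $1$. Hence every $\phi[\lambda]$ is irreducible. Now apply the transpose of Lemma~\ref{lem:U}, with $t=1$, at each prime power dividing $a$.
\end{proof}

\begin{proposition}\label{prop:HIT}
Fix $g_2,\dots,g_r$. For all but $q^{n/7+o(n)}$ values of $g_1$, every $\fa$ of degree at most $2n^{2/3}$ is full.
\end{proposition}
\begin{proof}
Call a quantity \emph{moderate} if it is $q^{O(n^{4/5})}$. The number of ideals $\fa$ is moderate. So is the order of the Galois group $\mathcal G$ of $\phi[\fa]$ over $F(X)$.

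Every specialization has the same determinant image as $\mathcal G$. If it is not full, its Galois group thus lies in a maximal subgroup $\mathcal H$ with $\mathcal H\cdot\SL_r(A/\fa)=\mathcal G$. The index $D$ of $\mathcal H$ is at least $7$, since no $\PSL_r(k_\lambda)$ is a section of $S_6$. A finite group $\mathcal G$ has $O(|\mathcal G|^{3/2})$ maximal subgroups \cite[Theorem~1.3]{LPS}. So we may fix $\fa$ and $\mathcal H$.

Let $x_1,\dots,x_r$ generate $\phi[\fa]$. Choose $c_j\in A$ of moderate degree so that $w=g_r\sum c_jx_j$ generates the division field. Then choose $c_0\in A$ of moderate degree so that $\prod_{\gamma\in\mathcal H}(c_0-\gamma w)$ generates the fixed field of $\mathcal H$. The bound in Lemma~\ref{lem:torsion}(i) holds for every valuation of $\F_q(T,X)$. Hence the minimal polynomial $R(X,Y)$ of this generator lies in $A[X,Y]$, is monic of degree $D$ in $Y$, and has moderate degree in all variables. We must count the zeros $(g,y)\in A^2$ of $R$ with $\deg g\le n$. They satisfy $\deg y\le Y_0$ for a moderate integer $Y_0$.

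Discard the moderately many $g$ for which $R(g,Y)$ is inseparable. Put $\ell=\lfloor n/7\rfloor+1$. There is a moderate set of primes of degree $\ell$ such that each remaining discriminant is prime to one of them. Fix such a prime $\p$, and one of the at most $Dq^\ell$ residue classes of $(g,y)$ in which $y$ is a simple root. In this class, $y$ is a power series over $A_\p$ in $g-g^0$, where $g^0$ is any one of the values of $g$.

Put $B=6Y_0+2$. Evaluate the monomials $X^iY^j$, with $i<B$ and $j<7$, at any $7B$ points of the class. The determinant is divisible by $\p^{7B(7B-1)/2}$ and has degree at most $7nB(B-1)/2+21BY_0$. Since $7\ell\ge n+1$, it is zero. So all points of the class lie on a curve over $F$ with $Y$-degree at most $6$ and moderate $X$-degree. Its equation is prime to $R$, because $D\ge7$. Taking the resultant shows that the class contains a moderate number of values of $g$.
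\end{proof}

\subsection{Large primes}
\begin{proposition}\label{prop:large}
Suppose that $\lambda_0^2$ is full for every small prime $\lambda_0$. Let $\lambda$ be a large stable prime with $\phi[\lambda]$ irreducible. Then $\lambda^2$ is full, and so is $\lambda\lambda'$ for every full prime $\lambda'\ne\lambda$.
\end{proposition}
\begin{proof}
Put $V=\phi[\lambda]$, $\overline V=V\otimes_{k_\lambda}\F$ and $G=G_\lambda$. Take $\theta$ as in \eqref{eq:theta}, with $N\le q^r$. Then $V=V^0\oplus V^\theta$. Let $\mathfrak t\subseteq\End(V)$ be the field $\F_{Q^\eta}$ acting on $V^0$, extended by zero on $V^\theta$. At least a proportion $1/(2N)$ of the $x\in\mathfrak t$ satisfy $1+x\in G$. Let $\mathfrak h\subseteq\End(\overline V)$ be the $\F$-span of the $G$-conjugates of $\mathfrak t$.

\emph{Step 1: the structure of $\mathfrak h$.}
The space $\mathfrak t\otimes\F$ is spanned by rank-one idempotents $\epsilon_0,\dots,\epsilon_{\eta-1}$. Let $\epsilon_*$ be the projector onto $V^\theta$. The eigenvalues of $\theta$ are $1$ and the $\xi^{Q^i}$, where $\xi$ has order at least $(Q^\eta-1)/N>2Q^{\eta-1}$. So conjugation by $\theta$ has distinct nontrivial eigenvalues on the blocks $\epsilon_i\End(\overline V)\epsilon_j$ with $i\ne j$, including $i$ or $j=*$.

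Hence $\mathfrak h$ contains the off-diagonal blocks of its elements. For $i\ne*$ it also contains $\epsilon_i\End(\overline V)\epsilon_i=\F\epsilon_i$. So $\epsilon_i\mathfrak h\subseteq\mathfrak h$ for $i\ne *$, and $\mathfrak h$ is closed under multiplication. It is defined over $k_\lambda$ and normalized by $G$. By irreducibility it is semisimple and contains $1$. Since it is spanned by idempotents of rank one,
\[
\mathfrak h=\bigoplus_j\End(W_j),\qquad\overline V=\bigoplus_jW_j .
\]
The group $G$ permutes the $W_j$. It does so transitively, because a Frobenius element at $\lambda$ permutes the lines $\epsilon_i\overline V$ cyclically.

\emph{Step 2: there is only one block.}
Let $F'/F$ be the Galois extension cut out by the permutation action. Its degree divides $r!$. Fix $\lambda_0$ of degree $\lceil\log_2n\rceil$, and put $F_0=F(\phi[\lambda_0^2])$.

A separable extension of $K$ of degree $m$, generated by a projective point of height $H$, has genus at most $m^2H$. This follows from Riemann's inequality applied to a primitive element. The field $F'K$ is generated by the Pl\"ucker points of the spans of $(e_0,\dots,e_{r-1})(W_j)$, and each has height at most $2n$. The field $F_0K$ is generated by torsion points. So the degrees and genera of $F'$ and $F_0$ are $q^{O(r^2\log n)}$.

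Choose a prime number $\ell\in[n^{1/5},2n^{1/5}]$. By the effective Chebotarev theorem \cite[Proposition~6.4.8]{FJ}, in either field the Frobenius classes of the primes $\fl$ of degree $\ell$ are equidistributed, with relative error $o(1)$, in the corresponding coset of the geometric Galois group. For $F_0$ this coset is a union of cosets of $\SL_r(A/\lambda_0^2)$.

For a matrix with eigenvalues $\alpha_i$, put $\Delta=\prod_{j=1}^r\prod_{i\ne i'}(\alpha_i^j-\alpha_{i'}^j)$. This is a nonzero form of degree at most $r^4$ in the entries. It vanishes on a proportion $O(r^5/n)$ of any coset of $\SL_r(k_{\lambda_0})$. At a prime $\fl\nmid g_r$, the Frobenius polynomial lies in $A[X]$, is independent of the level, and has roots of absolute value $q^{\ell/r}$ \cite[Theorem~5.1]{Ray}. So its value $\Delta_\fl\in A$ has degree at most $r^3\ell<\deg\lambda$.

For a proportion $1-o(1)$ of the $\fl$, the value $\Delta_\fl$ is nonzero modulo $\lambda_0$. It is then nonzero, and so is nonzero modulo $\lambda$. An element that moves a block in a cycle of length $j$ has a repeated eigenvalue in its $j$-th power. So all these $\fl$ split completely in $F'$. Since $\ell\nmid r!$, Chebotarev forces $F'=F$. Thus $\mathfrak h=\End(\overline V)$.

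\emph{Step 3: $\lambda$ is full.}
Choose $m\le r^2$ conjugates $\mathfrak t_i$ of $\mathfrak t$ that span $\End(V)$. The map $(x_i)\mapsto\prod_i(1+x_i)$ on $\prod\mathfrak t_i$ has degree $m$ and surjective differential at $0$. Let $J$ be an $r^2\times r^2$ Jacobian minor that is nonzero at $0$. Its degree is at most $r^4$. At least $Q^{m\eta}((2N)^{-m}-r^4/Q)$ points have $J\ne0$ and all $1+x_i\in G$. By B\'ezout's theorem, at most $m^{r^2}Q^{m\eta-r^2}$ of them have the same image. Hence $G$ has index $q^{O(r^3)}<\sqrt Q$ in $\GL_r(k_\lambda)$, and Lemma~\ref{lem:U} applies.

\emph{Step 4: the remaining levels.}
Suppose $\lambda^2$ is not full. For $\fl$ as above, let $w_\fl\in F$ be the value of $\tr(g)\tr(g^{-1})$ at Frobenius. It has height at most $\ell$. By Lemma~\ref{lem:square}, its class modulo $\lambda^2$ lies in the coefficient field. This says that $dw_\fl/dT\equiv0\pmod\lambda$. Since $\deg\lambda>2\ell$, the derivative is zero. So $w_\fl$ lies in the coefficient field modulo $\lambda_0^2$ as well. But every coset of $\SL_r(A/\lambda_0^2)$ contains a companion matrix for which this fails, contradicting Chebotarev.

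Finally, $\theta$ is nonscalar on $\phi[\lambda]$ and trivial on $\phi[\lambda']$. Its normal closure in $G_{\lambda\lambda'}$ contains $\SL_r(k_\lambda)\times1$. So $\lambda\lambda'$ is full whenever $\lambda'$ is.
\end{proof}

\subsection{Density estimates}
Let $\mathfrak s$ be the product of the primes $\p$ with $v_\p(g_r)=1$ and $\p\nmid g_{r-1}$.

\begin{proposition}\label{prop:typical}
The tuples outside $\cZ$ with $\deg\mathfrak s\ge0.7n$ and some $\phi[\lambda]$ reducible form a negligible set.
\end{proposition}
\begin{proof}
Let $W\subset\phi[\lambda]$ be nonzero, proper and stable, with $q^m$ elements. By Corollary~\ref{cor:dropone}(i), it is integral at the primes of $\mathfrak s$. Lemma~\ref{lem:isogeny} gives $0.7nq^{m-r}\le n+m+1$, so $m\le r$.

Omitting these primes in Lemma~\ref{lem:torsion}(i), the points of $W$ have height at most $0.3n/(q^r-q^{r-1})$. Let $f=\sum_{i\le m}f_i\tau^i\in A\{\tau\}$ be primitive with kernel $W$. Its coefficients have degree at most $H$, where $H=0.3n$ if $m<r$ and $H=0.6n$ if $m=r$. By Gauss's lemma, $f_0\mid\lambda$.

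There are $q^{mH+O(r^2)}$ choices for $\lambda$, $f$ and the action of $\phi_T$ on $W$. By Moore's determinant, these data and $g_{m+1},\dots,g_r$ determine $g_1,\dots,g_m$. The cases $2\le m\le r$ therefore have probability at most $q^{-1.2n+O(r^2)}$.

If $m=1$, then $\lambda=T-\zeta$ with $\zeta\in\F_q$. We may write $f=b\tau-a$, with $b$ monic and prime to $a$, and $a\mid\lambda$. We have
\[
T-\zeta+\sum_{i=1}^rg_i(a/b)^{(q^i-1)/(q-1)}=0 .
\]
This determines $g_1$ from the other data, and it forces $b^{q^{r-1}}\mid g_r$. If $b=1$ and $a$ is constant, then $f$ divides $P_1,\dots,P_n$, so $\bg\in\cZ$. If $b=1$ and $\deg a=1$, then $\deg g_r\le n-q^{r-1}$. There are $O(q^2)$ pairs $(\zeta,a)$, so the probability is
\[
\ll q^{1-n}\Bigl(q^{-q^{r-1}}+\sum_{j\ge1}q^{j(1-q^{r-1})}\Bigr)\ll q^{2-q^{r-1}-n}.
\]
This is negligible.
\end{proof}

\begin{theorem}\label{thm:large}
If $n\ge n_0r^{20}$, then $\cE\setminus\cZ$ is negligible.
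\end{theorem}
\begin{proof}
We discard $\cZ$, $\B_0$ and finitely many negligible sets, and then check the hypothesis of Lemma~\ref{lem:criterion}.

\emph{Small primes.}
Suppose $\deg\mathfrak s\ge0.7n$. By Proposition~\ref{prop:typical}, we may assume that all $\phi[\lambda]$ are irreducible. For small $\lambda$ and $\lambda'$, some prime factor of $\mathfrak s$ differs from both. So $\lambda\lambda'$ is full by Corollary~\ref{cor:dropone}(ii).

For the other tuples write $g_r=c\,\mathfrak s\mathfrak d\mathfrak u$, where $c\in\F_q^\times$, $\mathfrak d\mid g_{r-1}$, and $\mathfrak u$ is a square times a cube. Given the three degrees, the probability is $O(nq^{\deg\mathfrak s+\frac12\deg\mathfrak u-n})$. So $\deg\mathfrak s<0.7n$ has probability $O(n^4q^{-0.15n})$. This event does not involve $g_1$, since $r\geq3$. By Proposition~\ref{prop:HIT}, the probability that it occurs and some small $\lambda\lambda'$ is not full is at most $q^{-(0.15+6/7)n+o(n)}$. This is negligible, because $0.15+6/7>1$.

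We may now assume that every product of two small primes is full.

\emph{Large primes, when some prime $\p$ has drop one.}
For large $\lambda$ we have $Q>n^2\ge v_\p(g_r)^2$. A nonzero proper stable subspace of $\phi[\lambda]$ would be integral at $\p$ and have $m>n^{2/3}$. This contradicts Lemma~\ref{lem:isogeny}, so $\phi[\lambda]$ is irreducible. Corollary~\ref{cor:dropone}(ii) now treats the products $\lambda\lambda'$ prime to $\p$. Proposition~\ref{prop:large} treats those divisible by $\p$.

\emph{Large primes, when no prime has drop one.}
This event does not involve $g_1$. By Lemma~\ref{lem:rare} it has probability at most $q^{-n}\exp(O(\sqrt n))$. Given $g_r$, the probability that some large prime factor of $g_r$ divides $g_1$ is at most $nq^{-n^{2/3}}$. So we may assume that all large primes are stable. By Proposition~\ref{prop:large}, it remains to show that $\phi[\lambda]$ is irreducible for large $\lambda$.

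If $r\ge r_0$, the two parts of Proposition~\ref{prop:count} cover all codimensions. If $r<r_0$ and $q\ge C_0r_0^3$, part (ii) does so alone. In both cases the tuples removed form a negligible set.

Finitely many pairs $(q,r)$ remain. Since $T$ is full, $\End_{\overline F}(\phi)=A$. Indeed, its reduction modulo $T$ is a commutative matrix algebra normalized by $\SL_r(\F_q)$, so it consists of scalars. If $W\subset\phi[\lambda]$ is nonzero, proper and stable, then $\phi\to\phi/W$ is therefore an isogeny of least degree between these two modules. David and Denis \cite[Th\'eor\`eme~1.3]{DD} bound this degree by $c(q,r)n^{10(r+1)^7}$; compare \cite[Section~3]{BPR} and \cite{Chen1}. Since $|W|\ge q^{n^{2/3}}$, this is impossible when $n_0$ is large.
\end{proof}

\section{Proof of the main theorems}\label{sec:main}
\begin{proof}[Proof of Theorem~\ref{thmA}]
Lemma~\ref{lem:Z} gives the statements about $\cZ$. If $n=1$, it shows that only $|\B_0|\le q^{-r}|\B_1|$ tuples lie outside $\cZ$, and these form a negligible set. For $n\ge2$, Lemma~\ref{lem:generic} and Theorems~\ref{thm:small} and~\ref{thm:large} show that $\cE\setminus\cZ$ is negligible, apart from finitely many triples $(q,r,n)$. These are absorbed in the implied constant.

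Let $\bg\notin\cE$. Since $\SL_r(\widehat A)$ is perfect \cite[Lemma~7.5]{Ray}, it is the commutator subgroup of $G_{\bg}$. The index of $G_{\bg}$ equals the index of its determinant. Gekeler's formula \cite{Gekeler}, as stated in \cite[Theorem~6.3]{Zywina}, evaluates this as \eqref{eq:index}.
\end{proof}

Gekeler's theorem also shows that every $\lambda$-adic determinant is surjective when $g_r$ has two simple prime factors; see \cite[Corollary~6.2]{Ray}. This condition has density one. So Theorem~\ref{thmA} also recovers the $\lambda$-adic assertion of \cite[Theorem~A]{Ray}.

\begin{proof}[Proof of Theorem~\ref{thmB}]
The right side of \eqref{eq:index} is $1$ exactly when the signed leading coefficient of $g_r$ is not an $\ell$-th power for any prime $\ell\mid\gcd(d-1,q-1)$. This has probability $\omega_{q,n}$. The first assertion and the first limit now follow from Theorem~\ref{thmA}. So does the second limit when $n=1$.

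For $n\ge2$, it remains to show that $\cZ$ is asymptotically independent of $g_r$. The probability that $P_1,\dots,P_n$ have a common factor of degree greater than $J$ is $O(\sum_{j>J}q^{(1-n)j})$, uniformly in $r$. A common factor of degree at most $J$ is detected modulo a fixed polynomial prime to $\tau$. For large $r$, the residues of the $P_j$ modulo this polynomial are uniform and independent of $g_r$. Let $r\to\infty$, and then $J\to\infty$.
\end{proof}

\end{document}
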